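# Reference-free Fourier transform spectroscopy of spin-orbit coupled atoms and optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the populations recorded in Fourier transform spectroscopy determine absolute band energies, and not only their differences. For laser-coupled momentum states in any dimension, the probability of remaining in the initial state fixes that state's spectral function, provided it is the lowest bare state at one known quasimomentum. No effective mass measurement or assignment of spectral lines is needed. For every periodic scalar lattice made of finitely many plane waves, the populations also fix the potential up to a translation, and hence all Bloch states. Both results hold at any coupling strength, for arbitrarily short pulses and an arbitrarily narrow detuning scan. For lattices, finitely many settings then give all bands with shot-noise scaling, uniformly through band crossings. For spin-1 spin-orbit coupled atoms we give an explicit inversion and also recover a periodically modulated coupling. The work is entirely theoretical.

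## Introduction

Laser fields give ultracold atoms dispersion relations that can be designed almost at will, and this calls for ways of measuring them without relying on the design. In the Fourier transform spectroscopy of Valdés-Curiel *et al* [1], the fields are switched on suddenly and the bare-state populations are recorded against pulse time and detuning. Their oscillation frequencies are differences of band energies. To obtain the dispersion of a spin-orbit coupled (SOC) gas, those authors separately measured the effective mass of a nearly parabolic branch and used it as a reference. Their resolution was the inverse of the evolution time. A related method has been applied to a one-dimensional lattice [2].

Later work recovers the missing phase of the survival amplitude by adding control operations or further input states [3–6]. Tabares *et al* [7] combine the survival probability with energy moments, but they must resolve the lines and require the ground state to have the largest overlap with the initial state. Gong *et al* [8] learn nearest-neighbor qubit Hamiltonians from short-time populations, for generic couplings and up to sign changes that include $H\to-H^*$. For a lattice, our question is also the phase problem of dynamical electron diffraction, where inversion schemes use interfering incident beams or numerical optimization [9–11]. We know of no theorem that guarantees a unique answer for every potential in the class considered here.

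We prove that the measurement of [1] is sufficient as it stands. Our results need no reference, no dominant overlap, no resolved lines and no genericity assumption. The last point matters because useful lattices are highly symmetric, with degenerate frequencies and missing lines.

We first explain the idea and define the systems. We then state the results for absolute energies, for the lattice potential and for the resolution, and finally treat the spin-1 system of [1]. The proofs are in the appendices.

### Operating principle of the reconstruction

A state with weights $w_n$ on eigenstates of energy $E_n$ survives with probability

$$P_0(t)=\sum_{n,n'}w_nw_{n'}\cos[(E_n-E_{n'})t]. \tag{1}$$

At a single quasimomentum $q$, this signal cannot distinguish a spectrum from its shifted or reflected copies. However, its Taylor coefficients in $t$ are polynomials in $q$. A narrow scan therefore fixes them at large detuning, even though the experiment never goes there.

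At large detuning the survival amplitude is close to a pure phase, so we can take its logarithm. Each remaining frequency is a Doppler shift plus a recoil and internal energy. The second part is always positive in the amplitude and negative in its complex conjugate, so $\ln P_0$ splits uniquely into the two. The known mean energy then fixes the overall shift.

The splitting is a Wiener–Hopf factorization, in the spirit of Khalfin's dispersion relation [12]. Fixing the shift by the mean energy is also done in [7], and expansions at large momentum are standard for periodic operators [13].

## System

We use units with $\hbar=2m=1$ and neglect interactions and the trap. The light couples a countable family of states $|k\rangle$, $k\in X\subset\mathbb R^d$, with distinct momenta $q+k$ and internal energies $\epsilon_k$:

$$H(q)=\sum_{k\in X}\big[(q+k)^2+\epsilon_k\big]|k\rangle\langle k|+V. \tag{2}$$

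The coupling $V$ is Hermitian, independent of $q$, and has zero diagonal. We assume uniform bounds on $|\epsilon_k|$, on $|V_{kl}|$, on the momentum transfer of a coupling, and on the number of states coupled to any one state. The initial state is $|0\rangle$, and $\epsilon_0=0$ sets the zero of energy.

As in [1], scanning the detuning is equivalent to scanning $q$. The data are

$$P_k(t,q)=|\langle k|e^{-iH(q)t}|0\rangle|^2,\qquad 0<t<T,\quad q\in Q, \tag{3}$$

where $T>0$ and the nonempty open set $Q$ may be as small as we like.

Two examples are of particular interest. The spin-1 system of [1] is, in recoil units,

$$H(q)=q^2+4qF_z+aF_z^2+V, \tag{4}$$

where $|0\rangle$ is the $m_F=0$ state and $a>0$ is the sum of the two-photon recoil energy and the quadratic Zeeman shift. Static Raman coupling gives $V=\Omega F_x$.

A *scalar lattice* is a real potential

$$V(x)=\sum_{s\in S}V_se^{is\cdot x},\qquad V_s\neq0, \tag{5}$$

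where the finite set $S=-S$ excludes $0$ and generates a discrete reciprocal lattice $\Lambda$. Here $X=\Lambda$, $\epsilon_k=0$ and $V_{kl}=V_{k-l}$.

### Absolute energies

The spectral function $\mu_q$ is the spectral measure of $H(q)$ in the state $|0\rangle$. For a discrete spectrum it is $\sum_nw_n(q)\,\delta(E-E_n(q))$. We require that the initial state be the lowest bare state at some quasimomentum $q_0$:

$$a_k\equiv(q_0+k)^2+\epsilon_k-q_0^2>0\qquad\text{for all }k\ne0. \tag{6}$$

The point $q_0$ need not lie in $Q$. Both examples satisfy (6) with $q_0=0$.

**Theorem 1.** *Let two Hamiltonians of the form (2), with possibly different $X$, $\epsilon_k$ and $V$, satisfy (6) with the same $q_0$. If their survival probabilities $P_0$ agree on $(0,T)\times Q$, then their spectral functions $\mu_q$ agree for every $q\in\mathbb R^d$.*

One population thus gives the absolute energy and the weight of every band that overlaps the initial state. For a scalar lattice, $\sum_{k\in\Lambda}\mu_{q+k}$ counts all eigenvalues of $H(q)$ with multiplicity, so no band is missed. For (4) with $V=\Omega F_x\neq0$, an eigenvector can be orthogonal to $|0\rangle$ only at $q=0$. All three bands are therefore obtained, the dark point by continuity.

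The strict inequality in (6) cannot be relaxed. Take (4) with $V=\Omega F_x+g(F_x^2-F_y^2)$. A spin rotation by $\pi$ about $y$, followed by a change of sign of $H-q^2$, sends $(a,g)$ to $(-a,-g)$ and leaves $P_0$ unchanged. The third moment of $H-q^2$ is $\Omega^2(a+g)$. At $a=0$, the couplings $\pm g$ therefore give the same $P_0$ and different spectral functions.

## Recovered lattice and dispersion

The potentials $V(x)$ and $V(-x)$ have the same spectral function, so $P_0$ alone cannot give the Bloch states. The diffracted orders remove this ambiguity and every other one.

**Theorem 2.** *If two scalar lattices $V$ and $V'$, in any dimension, have the same populations on $(0,T)\times Q$, then $V'(x)=V(x+y)$ for some $y$. Once $S$ is known, the populations $P_k$ with $k\in S\cup\{0\}$ suffice.*

A translation changes no population, so the conclusion cannot be improved. All Bloch states and Berry curvatures follow from the recovered potential.

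### Resolution

Fix $S$ and bounds $0<v_1\le|V_s|\le v_2$, and call this family of lattices $\mathcal K$. We measure errors by

$$\operatorname{dist}(V,V')=\min_y\Big(\sum_{s\in S}|e^{is\cdot y}V'_s-V_s|^2\Big)^{1/2}.$$

**Theorem 3.** *There is an integer $p$, depending only on $S$, with the following property. Choose a product grid in $Q$ with $p+1$ values on each axis. Then there are constants $C$ and $T_0>0$ such that, for all $T\le T_0$ and all $V,V'\in\mathcal K$,*

$$\operatorname{dist}(V,V')\le C\,T^{-p}\max|P_k(t,q)-P'_k(t,q)|. \tag{7}$$

*The maximum is over $k\in S\cup\{0\}$, the grid points $q$, and the times $t=T/p,2T/p,\dots,T$.*

Suppose that these $J$ populations are measured with $N$ independent atoms per setting. By Hoeffding's inequality, all measured fractions lie within $\sqrt{\ln(2J/\nu)/2N}$ of their true values with probability at least $1-\nu$. The lattice in $\mathcal K$ that minimizes the largest residual reproduces the true populations to twice this accuracy. By the min–max principle, each band moves by at most $\sqrt{|S|}\operatorname{dist}(V,V')$. The fitted bands therefore obey

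$$\sup_{n,q}|E_n^{\rm fit}(q)-E_n(q)|\le C'\,T^{-p}\sqrt{\ln(2J/\nu)/N}. \tag{8}$$

No band gap enters this bound, and it holds in every band and at crossings. A short coherence time can thus be compensated by an atom number polynomial in $1/T$, and it sets no floor on the resolution.

### Spin-1 spin-orbit coupling

For (4) with known $a$ the inversion is explicit. We allow all three couplings, $\Omega_\pm=V_{\pm,0}$ and $\Omega_c=V_{+,-}$, and define $\Phi=\Omega_+^*\Omega_c\Omega_-$. Appendix E gives

$$P_-=|\Omega_-|^2t^2+O(t^3),\qquad P_+=|\Omega_+|^2t^2+(\operatorname{Im}\Phi)\,t^3+c_4(q)\,t^4+O(t^5),$$

$$\operatorname{Re}\Phi=\frac a3|\Omega_+|^2+\frac{c_4(q)-c_4(-q)}{4q}. \tag{9}$$

When $\Omega_\pm\ne0$, two detunings therefore fix $H(q)$ up to the phases of the basis states.

In the driven regimes of [1], $\Omega_c=0$ and the couplings $\Omega_\pm(t)$ are modulated. We allow any twice continuously differentiable waveforms with $\Omega_\pm(0)\neq0$. The populations are entire functions of $q$, so any interval of detunings determines their behavior at large $q$. We show in Appendix E that

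$$16q^2P_\pm=|\Omega_\pm(t)|^2+|\Omega_\pm(0)|^2-2\operatorname{Re}\big[\Omega_\pm(t)\Omega_\pm^*(0)e^{i(a\pm4q)t}\big]+O(1/q). \tag{10}$$

The term that oscillates in $q$ gives each waveform up to a constant phase, which the basis states absorb. Data covering one drive period thus determine the exact Floquet quasi-energies at every $q$, with no high-frequency approximation.

## Conclusion

We proved that the detuning scan in Fourier transform spectroscopy already contains the energy reference that was previously measured separately. For scalar lattices the same data determine the whole Hamiltonian, and finitely many short pulses do so stably. The constants in Theorem 3 come from finiteness and compactness arguments. We have not estimated them, they may be large, and we do not claim an efficient algorithm for the fit. Finding the smallest $p$ for common lattices, and extending Theorem 2 to general spin-dependent and driven lattices, remain open.

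## Appendix A: Recovering the spectral function

Since $H$ preserves finitely supported vectors, $P_k$ is smooth in $t$, and its Taylor coefficients at $t=0$ are polynomials in $q$. The data fix these polynomials. We evaluate them on the line $q=q_0+\lambda\theta$, with $\theta$ chosen so that the numbers $b_k=2\theta\cdot k$ are distinct. This and all later conditions on $\theta$ exclude only a set of measure zero. On this line,

$$H-q^2=\operatorname{diag}(\lambda b_k+a_k)+V.$$

Nondegenerate perturbation theory gives real eigenvalues and orthonormal eigenvectors as formal series in $1/\lambda$:

$$E_m=\lambda b_m+a_m+O(\lambda^{-1}),\qquad u_m(m)=1+O(\lambda^{-2}),\qquad u_m(k)=\frac{V_{km}}{\lambda(b_m-b_k)}+O(\lambda^{-2})\quad(k\ne m).$$

Each order involves only finite sums, and $u_m(k)=O(\lambda^{-j})$ if $j$ couplings are needed to reach $k$ from $m$. We never use convergence: $O(\lambda^{-j})$ only means that the earlier terms of a series vanish.

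The matrix $u_m(k)$ is the identity plus $O(\lambda^{-1})$, so it is invertible and hence unitary. With $\Pi_m(k,l)=u_m(k)u_m^*(l)$, we have

$$\langle k|(H-q^2)^n|l\rangle=\sum_m\Pi_m(k,l)E_m^n. \tag{A1}$$

Let $\mathcal R$ be the ring of formal power series in $1/\lambda$ whose coefficients are finite linear combinations of the symbols $t^je^{-i(\lambda b+a)t}$. We call the real pair $(b,a)$ the *exponent* of such a symbol. Then

$$A_k=\sum_m\Pi_m(k,0)e^{-iE_mt}$$

belongs to $\mathcal R$. By (A1), the Taylor series of $|A_k|^2$ in $t$ is that of $P_k$.

**Lemma 1.** *An element of $\mathcal R$ whose Taylor series in $t$ vanishes is zero.*

*Proof.* Put $t=\sigma/\lambda$ and expand each $e^{-ia\sigma/\lambda}$. The coefficient of each power of $1/\lambda$ is a finite combination of the linearly independent functions $\sigma^je^{-ib\sigma}$. The terms belonging to each $b$ therefore vanish separately.

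Fix $b$ and remove the factor $e^{-ib\sigma}$. What remains is a power series in $t$ and $1/\lambda$. The substitution sends distinct monomials $t^j\lambda^{-n}$ to distinct monomials, so this series vanishes. At each order in $1/\lambda$ it is a finite combination of the linearly independent functions $t^je^{-iat}$, so all coefficients are zero. ∎

Equal data therefore imply $|A_k|^2=|A_k'|^2$ in $\mathcal R$.

**Lemma 2.** *For real $q$, the moments $\langle k|H^n|l\rangle$, $n\geq 0$, determine the resolvent element $\langle k|(H-E)^{-1}|l\rangle$ by a linear rule. The same rule relates their first-order variations with $V$.*

*Proof.* States within $j$ couplings of $l$ have bare energies of modulus at most $\rho_j^2$, where $\rho_j$ is linear in $j$. Hence $\|H^n|l\rangle\|\le\sum_j\binom nj\|V\|^j\rho_j^{2(n-j)}$. Using $\binom nj\le\binom{2n}{2j}$,

$$\sum_n\frac{|t|^{2n}}{(2n)!}\|H^n|l\rangle\|\le\sum_j\frac{(|t|^2\|V\|)^j}{(2j)!}\cosh(|t|\rho_j)<\infty.$$

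The moments thus give $\langle k|\cos(t\sqrt H)|l\rangle$ for all $t$. Since $H$ is bounded below, for large $\zeta$ we have

$$\zeta(H+\zeta^2)^{-1}=\int_0^\infty e^{-\zeta t}\cos(t\sqrt H)\,dt,$$

and analytic continuation gives the resolvent elsewhere.

The series converges locally uniformly for complex couplings, so it may be differentiated with respect to them. By Duhamel's formula the derivative grows at most exponentially in $t$, so the integral may be differentiated too. ∎

**Proof of Theorem 1.** With $w_m=\Pi_m(0,0)$, write

$$A_0=w_0e^{-iE_0t}(1+\mathcal N),\qquad \mathcal N=\sum_{m\ne0}\frac{w_m}{w_0}e^{-i(E_m-E_0)t}.$$

Both $w_0-1$ and $\mathcal N$ are $O(\lambda^{-2})$, so their logarithmic series exist in $\mathcal R$, and

$$\ln|A_0|^2=2\ln w_0+\ln(1+\mathcal N)+\ln(1+\mathcal N^*).$$

By (6), the three terms contain only exponents with $a=0$, $a>0$ and $a<0$ respectively. The data therefore determine $w_0$ and $\mathcal N$.

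Equation (A1) gives $\sum_mw_m=1$ and $\sum_mw_mE_m=0$, so

$$E_0=-iw_0\,\partial_t\mathcal N|_{t=0}.$$

This determines $A_0$, and with it every moment $\langle0|H(q)^n|0\rangle$ on the chosen line. The moments are polynomials in $q$ and almost every $\theta$ is allowed, so they are determined everywhere. By Lemma 2 they determine $\mu_q$. ∎

## Appendix B: Recovering the lattice potential

We prove Theorem 2, taking $q_0=0$ so that $a_k=k^2$. For $k\neq0$ we have $P_k=|V_k|^2t^2+O(t^3)$. The two lattices therefore have the same set $S$, and $V'_s=\chi_sV_s$ with $|\chi_s|=1$. We must show that $\chi_s=e^{is\cdot y}$. We repeatedly use the relabeling identity

$$\langle k|H(q+m)|l\rangle=\langle k+m|H(q)|l+m\rangle,\qquad m\in\Lambda. \tag{B1}$$

**Step 1: the energies agree.** By Theorem 1 and (B1), the moments $\langle m|H^n|m\rangle$ agree for the two lattices. By Lemma 1, so do the series $\sum_j\Pi_j(m,m)e^{-iE_jt}$. Their component with exponent $(b_m,a_m)$ is $\Pi_m(m,m)e^{-iE_mt}$, and $\Pi_m(m,m)=1+O(\lambda^{-2})$. Hence $E'_m=E_m$ for all $m$.

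**Step 2: a splitting of degenerate frequencies.** Perturbation theory gives $E_0=\sum_{n\geq1}f_n(\lambda\theta)$, where $f_n$ is rational and homogeneous of degree $-n$. By (B1),

$$E_m=\lambda b_m+a_m+\sum_nf_n(\lambda\theta+m),$$

re-expanded in $1/\lambda$. The first two terms are

$$f_1(\theta)=-\sum_{r\in S}\frac{|V_r|^2}{b_r},\qquad f_2(\theta)=\sum_{r\in S}\frac{|V_r|^2r^2}{b_r^2}-\sum_{r_1+r_2+r_3=0}\frac{V_{r_1}V_{r_2}V_{r_3}}{b_{r_1}b_{r_3}}.$$

The sum for $f_1$ cancels under $r\to-r$. The last sum cancels under cyclic permutation, because $b_{r_1}+b_{r_2}+b_{r_3}=0$.

For $h\perp m$, the second difference of the energies is then

$$\Theta_h\equiv E_{m+h}-E_h-E_m+E_0=\lambda^{-4}\varphi(m,h)+O(\lambda^{-5}), \tag{B2}$$

where

$$\varphi(m,h)=(m\cdot\nabla)(h\cdot\nabla)f_2=\frac32\sum_{r\in S}\frac{|V_r|^2r^2(r\cdot m)(r\cdot h)}{(\theta\cdot r)^4}.$$

Suppose that $m$ and $h$ are nonzero and orthogonal, with $m+h=s\in S$. The terms with $r$ parallel to $s$ have positive numerators, and they alone have a pole at $\theta\cdot s=0$. So $\varphi(m,h)$ is a nonzero rational function of $\theta$. We choose $\theta$ so that all these values are nonzero.

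**Step 3: the amplitudes of the directly coupled orders agree.** Fix $s\in S$ and abbreviate

$$\alpha_m=\Pi_m(s,0),\qquad e_m=e^{-i(\lambda b_m+a_m)t},\qquad c=V_s/b_s.$$

Then $\alpha_s=c/\lambda+O(\lambda^{-2})$, $\alpha_0=-c/\lambda+O(\lambda^{-2})$, and all other $\alpha_m$ are $O(\lambda^{-2})$. The differences $\delta_m=\chi_s^*\alpha'_m-\alpha_m$ are all $O(\lambda^{-2})$. By (A1) and Step 1,

$$\sum_m\delta_m=0,\qquad\sum_m\delta_mE_m=0. \tag{B3}$$

Suppose that some $\delta_m$ is nonzero. Let $n\ge2$ be the first order at which any of them appears, and write $\delta_m=z_m\lambda^{-n}+O(\lambda^{-n-1})$. Only finitely many $z_m$ are nonzero.

Put $D=\sum_mz_me_m$. At order $\lambda^{-n-1}$, the identity $|A'_s|^2=|A_s|^2$ reads

$$c^*(e_s^*-1)D+c\,(e_s-1)D^*=0.$$

Finite sums of exponentials form an integral domain, so we may cancel $e_s-1$ to get $c^*D=c\,e_sD^*$. Comparing exponents shows that $z_m\neq0$ requires $m^2+(s-m)^2=s^2$, that is,

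$$m\perp s-m. \tag{B4}$$

Now take $m\ne0,s$ satisfying (B4). The component of $|A_s'|^2-|A_s|^2$ with exponent $(b_m,a_m)$ is

$$\sum_{h\perp m}\xi_h\,e^{-i(E_{m+h}-E_h)t}=0,\qquad \xi_h=\delta_{m+h}\alpha_h^*+\alpha_{m+h}\delta_h^*+\delta_{m+h}\delta_h^*.$$

Multiplying by $e^{i(E_m-E_0)t}$ and taking the term linear in $t$ gives $\sum_h\xi_h\Theta_h=0$.

Here $\xi_h=O(\lambda^{-n-2})$ unless $h$ or $m+h$ lies in $\{0,s\}$. Neither $h=s$ nor $h=-m$ is orthogonal to $m$, since $s\cdot m=m^2\neq0$. The choice $h=0$ contributes nothing because $\Theta_0=0$. This leaves $h=s-m$, for which

$$\xi_{s-m}=c\,z^*_{s-m}\lambda^{-n-1}+O(\lambda^{-n-2}).$$

By (B2), the order $\lambda^{-n-5}$ gives $c\,z_{s-m}^*\varphi(m,s-m)=0$, so $z_{s-m}=0$.

Condition (B4) is symmetric under $m\leftrightarrow s-m$, so only $z_0$ and $z_s$ can survive. The leading orders of (B3) give $z_0+z_s=0$ and $b_sz_s=0$. All $z_m$ vanish, which is a contradiction.

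Hence $A'_s=\chi_sA_s$. Varying $\theta$ and using (B1), we obtain for all $n$, $k$ and $q$

$$\langle k+s|H'^n|k\rangle=\chi_s\langle k+s|H^n|k\rangle,\qquad\langle k|H'^n|k\rangle=\langle k|H^n|k\rangle. \tag{B5}$$

**Step 4: the phases form a translation.** For real $q$ near $0$ the lowest eigenvalue of $H(q)$ is simple, and by Theorem 1 it is the same for both lattices. Let $\Pi$ and $\Pi'$ be the true eigenprojectors. Lemma 2, (B5) and a contour integral give

$$\Pi'(k+s,k)=\chi_s\Pi(k+s,k),\qquad\Pi'(k,k)=\Pi(k,k).$$

Consider a closed loop $k_{j+1}=k_j+s_j$ with $s_j\in S$. Any rank-one projector satisfies $\prod_j\Pi(k_{j+1},k_j)=\prod_j\Pi(k_j,k_j)$. Applying this to both lattices gives

$$\Big(\prod_j\chi_{s_j}-1\Big)\prod_j\Pi(k_j,k_j)=0. \tag{B6}$$

The functions $\Pi(k,k)$ are analytic in $q$, and Appendix C shows that none vanishes identically. So $\prod_j\chi_{s_j}=1$ on every loop. Thus $\chi$ extends to a character of $\Lambda$, which has the form $e^{ik\cdot y}$. ∎

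## Appendix C: Every diffraction order occurs in the ground band

**Lemma 3.** *For a scalar lattice and any $k\in\Lambda$, the ground-band weight $\Pi(k,k)$ does not vanish identically near $q=0$.*

We continue the band through large imaginary quasimomenta. Continuations of this kind underlie the irreducibility theorems for Bloch varieties of Knörrer and Trubowitz [14] and of Liu [15].

We use the following facts about a real Hill operator with discriminant $\Delta(E)$.

1. Its eigenvalues at complex quasimomentum $\tau$ are the zeros of $\Delta(E)-2\cos2\pi\tau$, and their algebraic multiplicities are the orders of these zeros [16].
2. $\Delta'$ is nonzero off the real axis, at the bottom of the spectrum, and at the edges of open gaps. There is a continuous solution $\tau(E)$ of $\Delta(E)=2\cos2\pi\tau$ on the closed upper half-plane, equal to $0$ at the bottom of the spectrum and to $n/2$ at the edges of the $n$th gap [17].
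3. If every open gap has index divisible by $n$, the potential is periodic with $1/n$ times the original period. If no gap is open, it is constant. These are the theorems of Hochstadt and Borg [18].

*Proof.* We may assume that $\Lambda$ spans $\mathbb R^d$, since other components of $q$ only add a scalar to $H$. For complex $q$, $H(q)$ is an analytic family with compact resolvent.

Call a continuous path $(q,E)$ *simple* if $E$ is an algebraically simple eigenvalue of $H(q)$ throughout. The eigenprojector continues analytically along such a path. Let $E_g$ be the ground energy at $q=0$, and let $Z$ be the set of $k$ for which the lemma fails. If a simple path joins $(0,E_g)$ to $(l,E_g)$ with $l\in\Lambda$, then (B1) shows that $Z+l=Z$.

The ground state at $q=0$ is a positive function of $x$, so $0\notin Z$. It is therefore enough to prove $Z+s=Z$ for each $s\in S$.

Let $\gamma$ be a primitive vector of $\Lambda$ parallel to $s$. Let $L(\tau)$ be the compression of $H(\tau\gamma)$ to the states in $\mathbb Z\gamma$. This is a Hill operator whose potential consists of the Fourier components of $V$ parallel to $s$.

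Suppose its $n$th gap is open. Move $E$ through the upper half-plane, from the bottom of the spectrum to an edge of this gap, with $\tau=\tau(E)$. Then retrace the route with $\tau=n-\tau(E)$. By facts 1 and 2 this is a simple path for $L$. It joins the lowest eigenvalue at $\tau=0$ to the lowest eigenvalue at $\tau=n$. If $d=1$ it is already a simple path for $H$.

For $d\geq2$, choose a real vector $e\perp\gamma$ with $e\cdot k\neq0$ for all $k\in\Lambda\setminus\mathbb Z\gamma$. For real $\kappa$,

$$H(\tau\gamma+i\kappa e)+\kappa^2e^2+M=\operatorname{diag}\big[(k+\tau\gamma)^2+2i\kappa\,e\cdot k+M\big]+V. \tag{C1}$$

Take $M$ so large that the diagonal entries have real part greater than $2\|V\|$ along the path. The inverse $R_\kappa$ of the diagonal part has entries that tend to zero as $|k|\to\infty$, uniformly in $\kappa$. Each entry with $k\notin\mathbb Z\gamma$ also tends to zero as $\kappa\to\infty$. So $R_\kappa$ converges in norm to its restriction to $\mathbb Z\gamma$.

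By the Neumann series, the inverse of (C1) converges in norm to $(L(\tau)+M)^{-1}\oplus0$, uniformly along the path. For large $\kappa$ the simple path therefore persists as a simple path for $H$, running from $q=i\kappa e$ to $q=n\gamma+i\kappa e$. At both ends it follows the eigenvalue of this inverse with the largest modulus.

In position space $H(i\kappa e)=-(\nabla-\kappa e)^2+V$ is a real elliptic operator on a torus. By the Krein–Rutman theorem [19], the eigenvalue just described is its principal eigenvalue, which is algebraically simple for every real $\kappa$. We may thus lower $\kappa$ to zero at both ends, using (B1) at the second. This gives a simple path from $(0,E_g)$ to $(n\gamma,E_g)$.

Hence $Z+n\gamma=Z$ for every open gap $n$. By fact 3, $s$ is an integer combination of these vectors $n\gamma$. So $Z+s=Z$, and $Z$ is empty. ∎

## Appendix D: Error bound

We first need the infinitesimal form of Theorem 2.

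**Lemma 4.** *Let a real variation $\dot V$, with Fourier components in $S$, leave all Taylor coefficients of $P_k$, $k\in S\cup\{0\}$, unchanged to first order. Then $\dot V_s=i(s\cdot y)V_s$ for some $y$.*

*Proof.* Repeat the arguments above with $V'=V+\eta\dot V$, where $\eta$ is a real symbol with $\eta^2=0$. The $t^2$ coefficients give $\chi_s=1+i\eta\phi_s$ with real $\phi_s$.

Lemma 1 applies to the coefficient of $\eta$. The exponents do not depend on $V$, so the splitting of the logarithm and Step 1 are unchanged. In Step 3 each $\delta_m$ is $\eta$ times a series, to which the same argument applies with the quadratic terms absent.

Thus (B5) holds to first order, and the last statement of Lemma 2 gives (B6) to first order. By Lemma 3, $\sum_j\phi_{s_j}=0$ on every loop. So $\phi$ extends additively to $\Lambda$, and $\phi_s=s\cdot y$. ∎

**Proof of Theorem 3.** The coefficient of each monomial in $t$ and $q$ in the Taylor series of $P_k$ is a polynomial $\psi(V)$ in the real and imaginary parts of the $V_s$. Consider the ideal generated by all differences $\psi(V)-\psi(V')$, and the ideal generated by all differentials $d\psi(V)\dot V$. By Hilbert's basis theorem, both are generated by the coefficients up to some order $t^p$, where $p$ depends only on $S$.

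Let $\Psi(V)$ be the finite vector of these coefficients. The proof of Theorem 2 used only Taylor coefficients, so $\Psi$ separates lattices that are not translates. By Lemma 4, the kernel of $d\Psi$ consists of the infinitesimal translations.

We claim that, for some $c_1>0$ and all $V,V'\in\mathcal K$,

$$|\Psi(V)-\Psi(V')|\ge c_1\operatorname{dist}(V,V'). \tag{D1}$$

Otherwise there is a sequence of pairs for which the ratio tends to zero. Translate each $V'$ so that the distance is attained at $y=0$. Then $V'-V$ is orthogonal to the infinitesimal translations of $V$.

By compactness, a subsequence converges. The two limits have the same $\Psi$, so the distance tends to zero and the limits coincide. The normalized differences then have a subsequence converging to a unit vector in $\ker d\Psi$ that is orthogonal to all translations. This is impossible, which proves (D1).

It remains to pass from coefficients to samples by polynomial interpolation, as is usual in short-time Hamiltonian learning [8]. The $n$th time derivative of an amplitude is $(-i)^n\langle k|e^{-iHt}H^n|0\rangle$. For $t\le1$ and $q$ on the grid, this is Lipschitz in $V\in\mathcal K$. The Taylor remainder of $P_k-P_k'$ after order $p$ is therefore bounded by a constant times $t^{p+1}\operatorname{dist}(V,V')$.

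The difference $P_k-P_k'$ vanishes at $t=0$. Its $t^n$ coefficient has degree at most $n$ in $q$, because $H-q^2$ is affine in $q$. Interpolating at the $p$ times and on the grid gives, for $T\le1$,

$$T^p|\Psi(V)-\Psi(V')|\le c_2\big[\max|P_k-P_k'|+T^{p+1}\operatorname{dist}(V,V')\big].$$

For $T\le T_0=\min(1,c_1/2c_2)$, combining this with (D1) yields (7) with $C=2c_2/c_1$. ∎

## Appendix E: Spin-1 formulas

Put $x_\pm=a\pm4q$ and $h_n=\langle+|(H-q^2)^n|0\rangle$. For static couplings, $h_1=\Omega_+$ and

$$h_2=x_+\Omega_++\Omega_c\Omega_-,\qquad h_3=x_+h_2+\Omega_+(|\Omega_+|^2+|\Omega_-|^2)+\Omega_c(x_-\Omega_-+\Omega_c^*\Omega_+).$$

Squaring the amplitude $-ih_1t-h_2t^2/2+ih_3t^3/6+\dots$ gives the $t^3$ coefficient $\operatorname{Im}(h_1^*h_2)=\operatorname{Im}\Phi$. It also gives

$$c_4=\tfrac14|h_2|^2-\tfrac13\operatorname{Re}(h_1^*h_3)=-\tfrac1{12}x_+^2|\Omega_+|^2+\tfrac16(x_+-2x_-)\operatorname{Re}\Phi+\text{const},$$

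where the constant does not depend on $q$. The part odd in $q$ is (9).

For modulated couplings we drop the scalar $q^2$ and write the state as $W(t)\phi(t)$. Here $W=1+Y/q$, and the off-diagonal matrix $Y$ solves $[4F_z,Y]=-V(t)$. Then

$$i\dot\phi=\big(4qF_z+aF_z^2+R/q\big)\phi,\qquad R=W^{-1}\big([aF_z^2,Y]+VY-i\dot Y\big).$$

On $[0,T]$, both $R$ and $\dot R$ are bounded uniformly for large $q$. One integration by parts in the first Dyson term shows that the off-diagonal elements of the propagator of $\phi$ are $O(q^{-2})$. Its diagonal elements are the bare phases up to $O(q^{-1})$. Transforming back, the amplitude in $|\pm\rangle$ is

$$\mp\frac{\Omega_\pm(t)-\Omega_\pm(0)e^{-ix_\pm t}}{4q}+O(q^{-2}),$$

whose squared modulus gives (10).
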